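\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The linear runs and tumbles equation]{A short proof of relaxation for the linear runs and tumbles equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Mischler and Weng on the linear runs and tumbles equation in dimension $d\ge1$: there is a unique normalized steady state, it is positive with exponential tails, and it attracts solutions at an exponential or polynomial rate in weighted $L^1$ spaces. The proof uses one explicit weight, the characteristics formula, and one invariant set of densities whose diameter shrinks along the flow. It also gives an explicit tail exponent and the endpoint polynomial rate.
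\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{The runs and tumbles model}

Bacteria such as \emph{E.~coli} alternate straight runs with random changes of velocity, called tumbles, and they tumble more often when moving away from a chemical attractant. The kinetic description of this motion goes back to Stroock \cite{Stroock} and Alt \cite{Alt}. For a fixed attractant which is radial and decreasing, the density $f=f(t,x,v)$ of cells with position $x\in\R^d$ and velocity $v\in\VV$ solves
\begin{equation}\label{eq:RT}
\partial_t f=\LL f:=-v\cdot\nabla_x f-Kf+q,\qquad q(t,x):=\int_\VV Kf\,dv,\qquad f(0)=f_0 .
\end{equation}
Here $\VV=B(0,V_0)\subset\R^d$ has volume one, and the tumbling rate is
\[
K(x,v):=1+\chi\zeta,\qquad \zeta:=\operatorname{sign}(x\cdot v),\qquad \chi\in(0,1).
\]
We write $\mass{g}:=\int_{\R^d\times\VV}g\,dx\,dv$ and call $g$ \emph{normalized} if $\mass g=1$. A \emph{stationary state} is a function $G\in L^1$ such that $\LL G=0$ in the sense of distributions.

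\subsection{The relaxation theorem}

Let $\langle x\rangle:=(1+|x|^2)^{1/2}$ and $\|f\|_{L^p(m)}:=\|mf\|_{L^p}$. The notation $A\lesssim A'$ means that $A\le CA'$ for some constant $C$. We set
\[
\gamma^*:=\chi/V_0,\qquad m_0(x):=e^{\gamma^*\langle x\rangle},
\]
and consider the weights
\begin{equation}\label{eq:weights}
m(x)=e^{\gamma\langle x\rangle},\quad 0<\gamma\le\gamma^*,\qquad\text{or}\qquad m(x)=\langle x\rangle^k,\quad k>0 .
\end{equation}

\begin{theo}\label{theo:main}
Let $d\ge1$. Equation \eqref{eq:RT} has exactly one normalized stationary state $G$. It is positive, invariant by rotations, and belongs to $L^\infty(m_0)$.

For every weight \eqref{eq:weights} and every $f_0\in L^1(m)$, equation \eqref{eq:RT} has a unique solution $f\in C([0,\infty);L^1(m))$. If $m=e^{\gamma\langle x\rangle}$, there is an optimal rate $a^*=a^*(\gamma)<0$ such that, for every $a\in(a^*,0)$,
\begin{equation}\label{eq:exp}
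\|f(t)-\mass{f_0}G\|_{L^1(m)}\le C\,e^{at}\,\|f_0\|_{L^1(m)},\qquad\forall\,t\ge0 .
\end{equation}
If $m=\langle x\rangle^k$, then
\begin{equation}\label{eq:poly}
\|f(t)-\mass{f_0}G\|_{L^1}\le C\,\langle t\rangle^{-k}\,\|f_0\|_{L^1(m)},\qquad\forall\,t\ge0 .
\end{equation}
The constants $C$ do not depend on $f_0$ or $t$.
\end{theo}

This contains the main theorem of Mischler and Weng \cite[Theorem~1.1]{MW}, which has a small unspecified $\gamma^*$ and the rates $\langle t\rangle^{-\ell}$, $\ell<k$. The constant $C$ is not displayed there, but it is needed, as one sees by taking $t=0$ and $f_0$ concentrated near $x=0$. We do not claim that our $\gamma^*$ is the largest possible.

\smallskip
The case $d=1$ was first treated by Calvez, Raoul and Schmeiser \cite{CRS}, through a Milne problem and $L^2$ hypocoercivity. The proof in \cite{MW} combines a moment estimate with two splittings of $\LL$, dispersion and averaging lemmas, and Krein--Rutman theory. Evans and Yolda\c s \cite{EY} then obtained existence and exponential convergence in weighted total variation, for more general rates, from Harris's theorem (see \cite{HM,CM} for that theorem, and \cite{Fetique} for related processes). Theirs is the simplest earlier argument we know and the closest to ours. It does not address the pointwise bound on $G$ or the polynomial rates. For unbounded velocities, Bouin, Evans and Ziviani \cite{BEZ} obtain statements of both kinds, using a family of Lyapunov functions, a subgeometric Harris theorem and the splitting method of \cite{MW}.

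\smallskip
As in the Harris approach, the mechanism here is confinement together with a lower bound. We invoke no ergodic, spectral or compactness theorem, and the proof is shortened at four points.

First, confinement comes from the single weight $mK/(K-u)$, where $u=v\cdot\nabla_x\log m$. The idea of correcting $m$ by a factor depending on $v$ is due to \cite{MW}, where the factor has three terms and two small parameters to be adjusted. With the ratio $K/(K-u)$, the transport and loss terms combine exactly, and the sign of the remainder is seen by pairing $v$ with $-v$. At infinity, this ratio is the integrand in the dispersion relation of \cite{CRS}.

Second, we follow only one bounded invariant set $\CC$ of densities. Its elements keep half of their mass in a fixed ball at all times, so a common lower bound $\nu$ follows from two uses of the characteristics formula, a device found in \cite{CCEY,EY}. The semigroup then satisfies $S_T\CC\subset\nu+(1-\alpha)\CC$ for some $T,\alpha>0$, and this inclusion gives both $G$ and \eqref{eq:exp}. Removing a common part in this way is Doeblin's idea. Its use on an invariant class of densities is borrowed from the theory of expanding maps \cite{LY,Sulku,KKM}.

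Third, the bound $G\in L^\infty(m_0)$ is read from one scalar inequality for the stationary equation. We keep the change of variables of Bardos and Degond \cite{BD}, also used in \cite{MW}, but we need no splitting of $\LL$ and no $L^\infty$ estimate on a semigroup.

Fourth, \eqref{eq:poly} follows from \eqref{eq:exp} by cutting the initial datum, as in real interpolation. No polynomial moment estimate or subgeometric theory is required.

\smallskip
Section~\ref{sec:weight} contains the confinement estimate. In Section~\ref{sec:stat} we prove the contraction of $\CC$, construct $G$ and bound it. Section~\ref{sec:stab} gives the two rates and the uniqueness of $G$.

\section{Well-posedness and the confinement estimate}\label{sec:weight}

We begin with the standard solution of \eqref{eq:RT} along characteristics.

\begin{lem}\label{lem:WP}
Let $m=1$ or let $m$ be as in \eqref{eq:weights}. For $f_0\in L^1(m)$, equation \eqref{eq:RT} has a unique distributional solution $f\in C([0,\infty);L^1(m))$. The maps $S_t:f_0\mapsto f(t)$ form a semigroup of bounded operators on $L^1(m)$ which preserve nonnegativity and mass. Moreover,
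\begin{equation}\label{eq:Duhamel}
f(t,x,v)=E(t,x,v)f_0(x-tv,v)+\int_0^tE(s,x,v)\,q(t-s,x-sv)\,ds,
\end{equation}
where $E(s,x,v):=\exp\bigl(-\int_0^sK(x-\sigma v,v)\,d\sigma\bigr)$. If $\varphi$ is locally Lipschitz in $x$ and $|\varphi|+|\nabla_x\varphi|\lesssim m$, then
\begin{equation}\label{eq:dual}
\frac d{dt}\mass{f\varphi}=\mass{f\,\LL^*\varphi},\qquad
\LL^*\varphi:=v\cdot\nabla_x\varphi-K\varphi+K\int_\VV\varphi\,dv .
\end{equation}
\end{lem}

\noindent{\sl Proof of Lemma~\ref{lem:WP}.}
For $f\in C([0,\infty);L^1(m))$, equation \eqref{eq:RT} is equivalent to the ordinary differential equation
\[
\frac d{dt}\,f(t,x+tv,v)=(q-Kf)(t,x+tv,v)\quad\text{for a.e. }(x,v),
\]
and hence to \eqref{eq:Duhamel}. We have $0\le E\le1$, $\|q\|_{L^1(m)}\le2\|f\|_{L^1(m)}$, and $m(x+sv)\le e^{Cs}m(x)$ because $\log m$ is Lipschitz. Thus \eqref{eq:Duhamel} is a linear Volterra equation in $L^1(m)$ with a locally bounded kernel. Picard iteration gives its unique solution, and the iterates are nonnegative when $f_0$ is. Differentiating $\int (f\varphi)(t,x+tv,v)\,dx\,dv$ gives \eqref{eq:dual}, and $\varphi=1$ gives the conservation of mass. \qed

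\medskip
In particular, $S_t$ has norm one on $L^1$, and $G\in L^1$ is a stationary state if and only if $S_tG=G$ for all $t\ge0$.

\smallskip
From now on, $m=e^{\gamma\langle x\rangle}$ with $0<\gamma\le\gamma^*$. We put
\[
u(x,v):=\gamma\,\frac{x\cdot v}{\langle x\rangle},\qquad\text{so that}\qquad v\cdot\nabla_xm=um,\qquad|u|\le\chi .
\]
Since $u$ has the sign $\zeta$, we have
\begin{equation}\label{eq:Ku}
K-u=1+b\zeta\ \ge\ 1-\chi,\qquad\text{where}\quad b:=\chi-|u|\in[0,\chi].
\end{equation}
Our weight is
\[
W:=m\,w,\qquad w:=\frac K{K-u}=\frac{1+\chi\zeta}{1+b\zeta},
\]
and it satisfies $m\lesssim W\lesssim m$.

\begin{lem}\label{lem:moment}
There are $\lambda,B>0$ such that, for every normalized $0\le f_0\in L^1(m)$,
\begin{equation}\label{eq:moment}
\mass{W S_tf_0}\le B+e^{-\lambda t}\bigl(\mass{Wf_0}-B\bigr),\qquad\forall\,t\ge0 .
\end{equation}
\end{lem}

\noindent{\sl Proof of Lemma~\ref{lem:moment}.}
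Although $K$ jumps at $u=0$, the ratio $w=1+u/(K-u)$ is a continuous function of $u\in[-\chi,\chi]$. Its derivative for $u\ne0$ is $K/(K-u)^2$, which is bounded. Hence $w$ is Lipschitz in $x$, with $|\nabla_xw|\lesssim|\nabla_xu|\lesssim\langle x\rangle^{-1}$, and \eqref{eq:dual} applies to $W$. Because $(u-K)w=-K$, we find
\[
\frac{\LL^*W}{m}=v\cdot\nabla_xw-K\Bigl(1-\int_\VV w\,dv\Bigr).
\]
Replacing $v$ by $-v$ preserves $b$ and reverses $\zeta$. Therefore
\[
1-\int_\VV w\,dv
=\int_\VV\Bigl[1-\frac12\Bigl(\frac{1+\chi}{1+b}+\frac{1-\chi}{1-b}\Bigr)\Bigr]dv
=\int_\VV\frac{b\,(\chi-b)}{1-b^2}\,dv .
\]
As $|x|\to\infty$, the last integral tends to the same integral with $b=\chi-\gamma|v_1|$. This limit is positive, since then $0<b<\chi$ for a.e. $v$. So there is $\lambda>0$ such that $\LL^*W\le-\lambda W$ for large $|x|$. Since $\LL^*W$ and $W$ are locally bounded, there is $B>0$ such that $\LL^*W\le\lambda(B-W)$ on $\R^d\times\VV$. Now \eqref{eq:moment} follows from \eqref{eq:dual} and Gronwall's lemma. \qed

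\section{The stationary state}\label{sec:stat}

We work with the set
\[
\CC:=\bigl\{f\in L^1(m);\ f\ge0,\ \mass f=1,\ \mass{Wf}\le2B\bigr\},
\]
which is closed and bounded in $L^1(m)$. By \eqref{eq:moment}, it is nonempty and $S_t\CC\subset\CC$ for all $t\ge0$. Both pointwise bounds of this section rest on the change of variables
\begin{equation}\label{eq:cv}
\int_\VV p(x-sv)\,dv=s^{-d}\int_{B(x,V_0s)}p(y)\,dy,\qquad p\ge0,\quad s>0 .
\end{equation}

\subsection{A common lower bound}

\begin{lem}\label{lem:lower}
For every $r>0$ there are $T_r,\eps_r>0$ such that
\[
S_tf_0\ge\eps_r{\bf 1}_{|x|\le r},\qquad\forall\,f_0\in\CC,\quad\forall\,t\ge T_r .
\]
\end{lem}

\noindent{\sl Proof of Lemma~\ref{lem:lower}.}
Choose $R$ such that $W\ge4B$ for $|x|\ge R$. Since $f(t):=S_tf_0\in\CC$, at least half of its mass lies in $\{|x|<R\}$. Hence $\int_{B(0,R)}q(t,y)\,dy\ge(1-\chi)/2$ for all $t\ge0$. From \eqref{eq:Duhamel} and $K\le2$,
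\begin{equation}\label{eq:low}
f(t,x,v)\ge\int_0^te^{-2s}\,q(t-s,x-sv)\,ds .
\end{equation}
Let $\tau:=1+(r+R)/V_0$, so that $B(x,V_0s)\supset B(0,R)$ whenever $|x|\le r+V_0$ and $s\ge\tau$. We multiply \eqref{eq:low} by $K\ge1-\chi$, integrate in $v$ and use \eqref{eq:cv}. This gives
\[
q(t,x)\ge\eta:=\frac{(1-\chi)^2}{2}\int_\tau^{\tau+1}e^{-2s}s^{-d}\,ds
\qquad\text{for }|x|\le r+V_0,\ t\ge\tau+1 .
\]
Inserting this in \eqref{eq:low} and keeping only $s\le1$, we get $f(t,x,v)\ge e^{-2}\eta$ for $|x|\le r$ and $t\ge\tau+2$. \qed

\subsection{Contraction and existence of a steady state}

The sets $S_t\CC$ decrease with $t$. Their diameter
\[
D(t):=\sup_{f,g\in\CC}\|S_tf-S_tg\|_{L^1(m)}
\]
is therefore finite and nonincreasing.

\begin{prop}\label{prop:diam}
There are $T>0$ and $\alpha\in(0,1)$ such that $D(t+T)\le(1-\alpha)D(t)$ for all $t\ge0$. In particular,
\begin{equation}\label{eq:astar}
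a^*:=\limsup_{t\to\infty}\frac{\log D(t)}t\le\frac{\log(1-\alpha)}T<0 .
\end{equation}
\end{prop}

\noindent{\sl Proof of Proposition~\ref{prop:diam}.}
We use Lemma~\ref{lem:lower} with $r=1$. Take $T\ge T_1$ such that $e^{-\lambda T}\le1/2$, and take $\nu:=\eps{\bf 1}_{|x|\le1}$ with $\eps\in(0,\eps_1]$ so small that $\alpha:=\mass\nu\le1/4$. For $f\in\CC$, the function
\[
\tilde f:=\frac{S_Tf-\nu}{1-\alpha}
\]
is nonnegative and normalized. By \eqref{eq:moment}, $\mass{W\tilde f}\le\frac43\cdot\frac32B=2B$, so that $\tilde f\in\CC$. For $f,g\in\CC$ the common part $\nu$ cancels in the difference:
\[
S_{t+T}f-S_{t+T}g=(1-\alpha)\bigl(S_t\tilde f-S_t\tilde g\bigr).
\]
Taking norms proves the claim. \qed

\begin{lem}\label{lem:exist}
There is a positive normalized stationary state $G\in L^1(m_0)$. For every $\gamma\in(0,\gamma^*]$, it satisfies $\mass{WG}\le B$.
\end{lem}

\noindent{\sl Proof of Lemma~\ref{lem:exist}.}
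Take $\gamma=\gamma^*$ and $f_0\in\CC$. For $s\ge t$, both $S_sf_0$ and $S_tf_0$ lie in $S_t\CC$, and $D(t)\to0$. Hence $S_tf_0$ converges in $L^1(m_0)$ to some $G\in\CC$, and $S_tG=\lim_{s\to\infty}S_{t+s}f_0=G$. Lemma~\ref{lem:lower} gives $G\ge\eps_r$ on $\{|x|\le r\}$ for every $r$. Finally, for any $\gamma\in(0,\gamma^*]$, we apply \eqref{eq:moment} to $G$ and let $t\to\infty$. \qed

\subsection{Pointwise decay of the steady state}

\begin{lem}\label{lem:upper}
The stationary state $G$ belongs to $L^\infty(m_0)$.
\end{lem}

\noindent{\sl Proof of Lemma~\ref{lem:upper}.}
Take $\gamma=\gamma^*$ and set $p:=m_0\int_\VV KG\,dv\in L^1(\R^d)$. Along a characteristic, \eqref{eq:Ku} gives
\[
\frac{m_0(x)\,E(s,x,v)}{m_0(x-sv)}=\exp\Bigl(-\int_0^s(K-u)(x-\sigma v,v)\,d\sigma\Bigr)\le e^{-(1-\chi)s}.
\]
We write \eqref{eq:Duhamel} for $f=G$ and let $t\to\infty$. The first term tends to zero in $L^1$, and so
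\begin{equation}\label{eq:up}
m_0(x)\,G(x,v)\le\int_0^\infty e^{-(1-\chi)s}\,p(x-sv)\,ds .
\end{equation}
It is thus enough to bound $p$. We multiply \eqref{eq:up} by $K\le2$, integrate in $v$, and use \eqref{eq:cv} for $s\ge1/4$:
\[
p(x)\le2\int_0^{1/4}\!\!\int_\VV p(x-sv)\,dv\,ds+M,\qquad M:=\frac{2\cdot4^d}{1-\chi}\,\|p\|_{L^1}.
\]
Let $h:=(p-2M)_+\in L^1(\R^d)$. Using $p\le h+2M$ on the right-hand side, we obtain
\[
h(x)\le2\int_0^{1/4}\!\!\int_\VV h(x-sv)\,dv\,ds .
\]
Integration in $x$ gives $\|h\|_{L^1}\le\frac12\|h\|_{L^1}$. Hence $h=0$, that is, $p\le2M$. \qed

\section{Asymptotic stability and uniqueness}\label{sec:stab}

We now complete the proof of Theorem~\ref{theo:main}.

\subsection{Exponential weights}

Fix $c>0$ such that $\|f_0\|_{L^1(m)}\le c$ implies $\mass{|f_0|}\le1$ and $\mass{W|f_0|}\le B$. For such an $f_0\ge0$, Lemma~\ref{lem:exist} shows that both $G$ and
\[
g:=f_0+(1-\mass{f_0})\,G
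\]
belong to $\CC$. Moreover, $S_tg-S_tG=S_tf_0-\mass{f_0}G$. By homogeneity, and by treating the positive and negative parts separately, we deduce
\[
\|S_tf_0-\mass{f_0}G\|_{L^1(m)}\le c^{-1}D(t)\,\|f_0\|_{L^1(m)},\qquad\forall\,f_0\in L^1(m).
\]
This proves \eqref{eq:exp} for every $a>a^*$, with $a^*$ defined in \eqref{eq:astar}. Conversely, \eqref{eq:exp} implies $D(t)\lesssim e^{at}$, so that $a^*$ is the optimal rate.

\subsection{Polynomial weights}

Fix $\gamma=\gamma^*$ and $a\in(a^*,0)$. Given $f_0\in L^1$ and $t\ge0$, we write
\[
f_0=f_0{\bf 1}_{\langle x\rangle\le r}+f_0{\bf 1}_{\langle x\rangle>r},\qquad r:=1+\frac{|a|\,t}{2\gamma}.
\]
The first part has $L^1(m_0)$ norm at most $e^{\gamma r}\|f_0\|_{L^1}$, and we apply \eqref{eq:exp} to it. For the second part we use that $S_t$ has norm one on $L^1$. Since $at+\gamma r=\gamma+at/2$, we get
\begin{equation}\label{eq:cut}
\|S_tf_0-\mass{f_0}G\|_{L^1}\le C\,e^{at/2}\,\|f_0\|_{L^1}+2\,\|f_0{\bf 1}_{\langle x\rangle>r}\|_{L^1}.
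\end{equation}
The last term is at most $2r^{-k}\|\langle x\rangle^kf_0\|_{L^1}$, and $\langle t\rangle\lesssim r$. This proves \eqref{eq:poly}.

\subsection{Uniqueness and symmetry of the stationary state}

For every $f_0\in L^1$, the right-hand side of \eqref{eq:cut} tends to zero as $t\to\infty$. Any normalized stationary state therefore equals $G$. For a rotation $Q$, the function $G(Qx,Qv)$ is a normalized stationary state, so $G$ is invariant by rotations. Together with Lemmas~\ref{lem:WP}, \ref{lem:exist} and \ref{lem:upper}, this ends the proof of Theorem~\ref{theo:main}. \qed

\end{document}
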